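\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\sa}{\mathrm{sa}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\cconv}{\overline{\mathrm{conv}}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\spec}{\mathrm{sp}}
\newcommand{\Av}{\mathrm{Av}}
\newcommand{\Aff}{\mathrm{Aff}}
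\newcommand{\Her}{\mathrm{Her}}
\numberwithin{equation}{section}

\title[Closed convex hulls of joint unitary orbits]{Closed convex hulls of joint unitary orbits in C$^*$-algebras and the optimal number of unitary conjugates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46L05}
\keywords{Convex Hull of Unitary Orbits; Joint Majorization; Normal Operators; Strict Comparison}

\begin{document}

\begin{abstract}
In this paper, the closed convex hull of the unitary orbit of a normal operator, or of a commuting tuple of self-adjoint operators, is described by tracial inequalities in every unital C$^*$-algebra. In addition, in every unital simple C$^*$-algebra with strict comparison by traces, we show that each point of the closed convex hull of the unitary orbit of a self-adjoint operator $b$ is at distance at most $\diam(\spec(b))/N$ from the averages of $N$ unitary conjugates of $b$. This bound is optimal, and the rate $O(1/N)$ persists for commuting tuples.
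\end{abstract}

\maketitle

\section{Introduction}

Averaging an operator over some of its unitary conjugates is among the basic operations in a C$^*$-algebra. It produces the trace in Dixmier's theorem, and it underlies the theory of majorization. Two questions arise at once: which operators are norm limits of such averages, and how many conjugates are needed to reach a given accuracy?

For one self-adjoint operator the first question is settled. The matrix case is classical (see \cite{Ando}), and von Neumann algebras were treated by Hiai and Nakamura \cite{HN}. Ng and Skoufranis \cite[Theorem 5.3]{NS} showed that majorization with respect to all tracial states gives the answer in unital, separable, simple, non-elementary C$^*$-algebras with a tracial state, real rank zero, strict comparison of projections, and cancellation. By admitting unbounded traces, Ng, Robert, and Skoufranis \cite[Theorem 1.1]{NRS} then reached all unital C$^*$-algebras.

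Less is known for normal operators and commuting tuples, whose spectral values cannot be listed in decreasing order. Joint majorization is understood for matrices (see \cite{MMS}) and for II$_1$ factors \cite{AM}. Hu and Lin \cite{HL} treated normal operators in separable simple C$^*$-algebras of tracial rank zero, and Mootoo and Skoufranis \cite{MSk} treated commuting tuples in subhomogeneous C$^*$-algebras. Criteria of a different, non-spectral kind for non-commuting operators appear in \cite{KS, PS}.

On the second question, it is shown in \cite[Section 6]{NS} that $O(2^{n^3/3})$ conjugates of a self-adjoint contraction give accuracy $O(1/n)$ in the algebras considered there. By \cite[Theorem 1.2]{NRS}, some bound depending only on the accuracy holds in all unital C$^*$-algebras with strict comparison by traces, but the proof does not produce one. Without a regularity hypothesis no bound exists, even for simple algebras \cite[Example 5.7]{NRS}.

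Our purpose is to answer the first question for commuting tuples in all unital C$^*$-algebras, and the second in all simple ones with strict comparison. The remaining six sections proceed as follows.

Section 2 introduces joint majorization and shows that it is necessary for membership in the closed convex hull. Section 3 proves a converse in factors, for tuples with finite spectrum.

Section 4 contains the main result, Theorem \ref{thm:main}. For commuting tuples $a$ and $b$ in any unital C$^*$-algebra,
\[
a\in\cconv(\U(b)) \quad\Longleftrightarrow\quad \tau(f(a))\leq\tau(f(b))\ \text{ for all } \tau \text{ and } f,
\]
where $\tau$ runs over the lower semicontinuous traces and $f$ over the non-negative convex functions. The theorem also computes the distance from $a$ to the hull. As in \cite{NRS}, we pass to the bidual by the Hahn--Banach theorem. An extreme point argument then reduces the problem to a single factor.

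Section 5 collects tools for simple C$^*$-algebras with strict comparison. This class contains the algebras of \cite{NS}, matrix algebras, purely infinite simple algebras, and projectionless algebras such as the Jiang--Su algebra.

Section 6 proves that if $b$ is a self-adjoint operator in such an algebra and $a\in\cconv(\U(b))$, then
\[
\inf_{u_1,\ldots,u_N}\Big\|a-\frac1N\sum_{i=1}^N u_i^*bu_i\Big\|\leq\frac{\diam(\spec(b))}{N}.
\]
In no infinite dimensional simple algebra, and for no $N$, can the constant be lowered. Thus the bound $O(2^{n^3/3})$ of \cite{NS} may be replaced by $n$.

Finally, Section 7 obtains the same estimate for commuting $d$-tuples, with an additional factor $d+4$. We know of no earlier bound of this kind for normal operators in these algebras. The factor $d+4$ is not claimed to be optimal, and we do not determine the rate for non-simple algebras with strict comparison.

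\section{Preliminaries on Joint Majorization}

Throughout, $\A$ is a unital C$^*$-algebra and $T(\A)$ is its possibly empty set of tracial states. A \emph{trace} is a lower semicontinuous, additive, positively homogeneous map $\tau:\A_+\to[0,\infty]$ with $\tau(x^*x)=\tau(xx^*)$ for all $x$. It need not be densely finite, and $0\cdot\infty=0$.

Fix $d\in\bN$ and a norm $|\cdot|$ on $\bR^d$, with dual unit ball $\Xi$. Linear maps, and multiplication by elements of $\A$, act on tuples coordinatewise. For $x\in\A_\sa^d$ put $\xi\cdot x=\sum_j\xi_jx_j$ and
\[
\|x\|=\sup_{\xi\in\Xi}\|\xi\cdot x\|=\sup\{|\varphi(x)| : \varphi\text{ a state of }\A\}.
\]
Unital positive maps are contractive for this norm. When $d=1$ we use the absolute value, which gives the usual norm. An arbitrary operator is identified with the pair of its real and imaginary parts; the Euclidean norm then gives the numerical radius, which is at least half the operator norm.

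A \emph{commuting tuple} is an element $b\in\A_\sa^d$ with commuting entries. Its joint spectrum is $\spec(b)\subseteq\bR^d$, and $\diam(b)$ is the diameter of $\spec(b)$. Every state sends $b$ into $\conv(\spec(b))$. We write $\U(b)=\{u^*bu : u\in\A\text{ unitary}\}$ and
\[
\Av_N(b)=\Big\{\frac1N\sum_{i=1}^N b_i : b_1,\ldots,b_N\in\U(b)\Big\}.
\]

Let $\C$ be the set of convex functions $f:\bR^d\to[0,\infty)$. For $f\in\C$ and $r\geq0$ let $f_r(x)=\min_{|v|\leq r}f(x+v)$. Then $f_r\in\C$ and $(f_r)_s=f_{r+s}$.

\begin{defn}
For commuting tuples $a,b\in\A_\sa^d$ and $r\geq0$, write $a\prec_r b$ if $\tau(f_r(a))\leq\tau(f(b))$ for every trace $\tau$ and every $f\in\C$. We say that $a$ is \emph{jointly majorized} by $b$ if $a\prec_0b$.
\end{defn}

\begin{lem}\label{lem:easy}
If $\dist(a,\conv(\U(b)))\leq r$, then $a\prec_rb$.
\end{lem}

\begin{proof}
Fix $f\in\C$, a trace $\tau$, and $s>r$. Choose a convex combination $\Phi$ of inner automorphisms with $\|a-\Phi(b)\|<s$, and let $c=\Phi(f(b))$. For every state $\varphi$, Jensen's inequality gives
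\[
\varphi(c)\geq f(\varphi(\Phi(b)))\geq f_s(\varphi(a)).
\]
Let $(g_k)$ be a finite partition of unity in $C^*(1,a)$ subordinate to small closed balls $V_k$, and let $\gamma_k=\min_{V_k}f_s$. A state that is a multiple of $\varphi(g_k^{1/2}\,\cdot\,g_k^{1/2})$ sends $a$ into $V_k$. Hence $g_k^{1/2}cg_k^{1/2}\geq\gamma_kg_k$, and
\[
\tau(f(b))=\tau(c)=\sum_k\tau(g_k^{1/2}cg_k^{1/2})\geq\tau\Big(\sum_k\gamma_kg_k\Big).
\]
As the balls shrink and $s\searrow r$, the last sum tends to $f_r(a)$ in norm. Lower semicontinuity finishes the proof.
\end{proof}

\section{Approximations in Factors}

The first lemma is a variant, allowing infinite masses, of the classical description of the convex order by martingale couplings (see \cite{Str}).

\begin{lem}\label{lem:transport}
Let $x_1,\ldots,x_m,y_1,\ldots,y_n\in\bR^d$, $\mu_i\in(0,\infty)$, $\nu_k\in(0,\infty]$, and $s\geq0$. Suppose $\sum_i\mu_if_s(x_i)\leq\sum_k\nu_kf(y_k)$ for all $f\in\C$. Then there are probability vectors $(\lambda_{ik})_k$ such that
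\[
\Big|x_i-\sum_k\lambda_{ik}y_k\Big|\leq s\ \text{ for all }i,\qquad \sum_i\mu_i\lambda_{ik}\leq\nu_k\ \text{ for all }k.
\]
\end{lem}

\begin{proof}
For a probability vector $\lambda$ let $y(\lambda)=\sum_k\lambda_ky_k$, and let $\Delta_i$ be the set of $\lambda$ with $|x_i-y(\lambda)|\leq s$. Given $c\in[0,\infty)^n$ and $L>0$, define $f\in\C$ by
\[
f(x)=\min_\lambda\big(c\cdot\lambda+L|x-y(\lambda)|\big).
\]
Then $f(y_k)\leq c_k$ and $f_s(x_i)=\min_\lambda\big(c\cdot\lambda+L(|x_i-y(\lambda)|-s)_+\big)$. Letting $L\to\infty$ gives
\[
\sum_i\mu_i\inf_{\lambda\in\Delta_i}c\cdot\lambda\leq\sum_k\nu_kc_k.
\]
The choice $c=0$ shows that each $\Delta_i$ is non-empty. If the compact convex set $\sum_i\mu_i\Delta_i$ missed $\{v\in\bR^n : v_k\leq\nu_k\text{ for all }k\}$, a strictly separating functional $c$ would be non-negative, would vanish where $\nu_k=\infty$, and would violate this inequality.
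\end{proof}

On a semifinite factor, $\Tr$ denotes a faithful normal semifinite trace, with minimal projections having trace one in type I. On a type III factor, $\Tr$ is infinite on every non-zero positive element.

\begin{lem}\label{lem:factor}
Let $\fM$ be a factor, and let $a=\sum_ix_ip_i$ and $b=\sum_ky_kq_k$, where $x_i,y_k\in\bR^d$ and $(p_i)$, $(q_k)$ are finite partitions of the unit into non-zero projections. Suppose $\Tr(f_s(a))\leq\Tr(f(b))$ for all $f\in\C$. Then there are $x_i'\in\bR^d$ with $|x_i-x_i'|\leq s$ such that $\sum_ix_i'p_i$ is in the weak$^*$ closure of $\conv(\U(b))$.
\end{lem}

\begin{proof}
Let $\mu_i=\Tr(p_i)$ and $\nu_k=\Tr(q_k)$. For the indices with $\mu_i<\infty$, take $\lambda_{ik}$ from Lemma \ref{lem:transport}. If $\mu_i=\infty$, then some $\nu_k$ is infinite. In that case let $f$ be the distance to $\conv\{y_k : \nu_k=\infty\}$. As $\Tr(f(b))<\infty$, we get $f_s(x_i)=0$. So there is a probability vector $(\lambda_{ik})_k$, supported where $\nu_k=\infty$, with $|x_i-\sum_k\lambda_{ik}y_k|\leq s$. Put $x_i'=\sum_k\lambda_{ik}y_k$ for every $i$.

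It suffices to find projections $e_i\leq p_i$, with $e=\sum_ie_i$ arbitrarily strongly close to $1$, and $c\in\cconv(\U(b))$ with $ece=\sum_ix_i'e_i$. Indeed, the tuples $c-\sum_ix'_ip_i$ are then bounded and tend weak$^*$ to zero as $e\to1$.

\emph{Case 1: $\fM$ is semifinite.} Let $e_i\leq p_i$ be non-zero finite projections, with $e_i=p_i$ when $\mu_i<\infty$. The matrix $m_{ik}=\Tr(e_i)\lambda_{ik}$ has row sums $\Tr(e_i)$ and column sums at most $\nu_k$. In type I it is a convex combination of non-negative integer matrices with these properties, because transportation polytopes have integer vertices.

Let $(m'_{ik})$ be one of these integer matrices in type I, and let $m'=m$ in type II. Split $e_i=\sum_ke_{ik}$ with $\Tr(e_{ik})=m'_{ik}$. Then $\sum_ie_{ik}\precsim q_k$. Since $e$ is finite, there is a unitary $u$ with $ue_{ik}u^*\leq q_k$ for all $i,k$. Thus $u^*bu$ commutes with $e$ and equals $\sum y_ke_{ik}$ under $e$. Dixmier averaging in the finite factors $e_i\fM e_i$ gives $c'\in\cconv(\U(b))$ with
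\[
ec'e=\sum_i\Big(\sum_k\frac{m'_{ik}}{\Tr(e_i)}y_k\Big)e_i.
\]
The appropriate convex combination of these $c'$ is the required $c$.

\emph{Case 2: $\fM$ is of type III.} Write $p_i$ as a sum of countably many projections equivalent to $p_i$, and let $e_i$ be a $\sigma$-finite projection under a finite partial sum. Such $e_i$ approximate $p_i$ strongly, and $1-e\sim1$. Write $q_k=q_k'+q_k''$ with $q_k'\sim q_k''\sim q_k$.

A $\sigma$-finite projection is subequivalent to every non-zero projection of $\fM$. So for any function $i\mapsto k(i)$ there is a partial isometry $v$ with $v^*v=e$ and $ve_iv^*\leq q'_{k(i)}$. As $1-vv^*\geq\sum_kq_k''\sim1$, it extends to a unitary $u$, and $eu^*bue=\sum_iy_{k(i)}e_i$. Averaging with the weights $\prod_i\lambda_{ik(i)}$ gives $c$.
\end{proof}

\section{The Main Result}

\begin{thm}\label{thm:main}
Let $\A$ be a unital C$^*$-algebra and let $a,b\in\A_\sa^d$ be commuting tuples. Then
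\[
\dist(a,\conv(\U(b)))=\min\{r\geq0 : a\prec_rb\}.
\]
In particular, $a\in\cconv(\U(b))$ if and only if $\tau(f(a))\leq\tau(f(b))$ for every trace $\tau$ on $\A$ and every convex $f:\bR^d\to[0,\infty)$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:easy}, it suffices to show that if $a\prec_rb$ and $s>r$, then $a$ is in the closure of
\[
K=\conv(\U(b))+\{c\in\A_\sa^d : \|c\|\leq s\}.
\]
For a $d$-tuple $\omega$ of self-adjoint functionals, regarded as normal functionals on $\A^{**}$, put $\omega(x)=\sum_j\omega_j(x_j)$, $\|\omega\|=\sum_j\|\omega_j\|$, and $h(\omega)=\sup_K\omega$.

Let $u\in\A^{**}$ be unitary, let $(p_i)$ be a finite partition of the unit into projections of $\A^{**}$, and let $c_i\in\A_\sa^d$ have norm at most $s$. Then
\begin{equation}\label{eq:kap}
\omega\Big(u^*bu+\sum_ip_ic_ip_i\Big)\leq h(\omega).
\end{equation}
Indeed, by Kaplansky's theorem $u$ is a strong$^*$ limit of unitaries of $\A$. Approximating $\sum_iip_i$ and using functional calculus, $(p_i)$ is a strong limit of families $(g_i)$ in $\A_+$ with $\sum_ig_i^2=1$. For these, $\|\sum_ig_ic_ig_i\|\leq s$.

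For a central projection $z\in\A^{**}$, apply \eqref{eq:kap} with $u=zu_1+(1-z)u_2$ and the partition $(z,1-z)$. This gives
\begin{equation}\label{eq:split}
h(z\omega)+h((1-z)\omega)\leq h(\omega).
\end{equation}

Suppose $a\notin\overline K$. The function $\gamma(\omega)=\omega(a)-h(\omega)$ is concave, positively homogeneous, and weak$^*$ upper semicontinuous. By the Hahn--Banach theorem, its maximum $\gamma_0$ on the unit ball is positive. Let $\omega$ be an extreme point of the compact convex set of maximizers; note that $\|\omega\|=1$. By \eqref{eq:split}, for every central projection $z$,
\[
\gamma_0\leq\gamma(z\omega)+\gamma((1-z)\omega)\leq\gamma_0\big(\|z\omega\|+\|(1-z)\omega\|\big)=\gamma_0.
\]
If $z\omega$ and $(1-z)\omega$ were both non-zero, their normalizations would be distinct maximizers with $\omega$ strictly between them. So one of them vanishes. Consequently, if $z$ is the smallest central projection with $z\omega=\omega$, then $\fM=z\A^{**}$ is a factor.

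The map $x\mapsto\Tr(zx)$ is a trace on $\A$. Let $0<2\epsilon\leq s-r$. Form $a'$ and $b'$ by applying to $za$ and $zb$ finite-valued Borel functions that move points by at most $\epsilon$. For $f\in\C$,
\[
\Tr(f_s(a'))\leq\Tr(f_{r+\epsilon}(za))\leq\Tr(f_\epsilon(zb))\leq\Tr(f(b')).
\]
By Lemma \ref{lem:factor}, $a'=c+\sum_iv_ip_i$, where $|v_i|\leq s$, the $p_i$ are the spectral projections of $a'$, and $c$ is in the weak$^*$ closed convex hull of the unitary orbit of $b'$ in $\fM$. Now \eqref{eq:kap} gives $\omega(a)\leq h(\omega)+O(\epsilon)$. Letting $\epsilon\to0$ contradicts $\gamma_0>0$.
\end{proof}

\begin{rem}
For $d=1$, it suffices to test the functions $(x-t)_+$ and $(t-x)_+$, and one recovers \cite[Theorem 1.1]{NRS}. For normal operators, the distance formula also holds in the operator norm: the proof is unchanged if the operator norm ball is used in $K$, and the operator norm dominates the numerical radius.
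\end{rem}

In the simple case, Theorem \ref{thm:main} extends \cite[Theorem 5.3]{NS} and the characterization of \cite{HL} as follows.

\begin{cor}
Let $a$ and $b$ be commuting tuples in a unital simple C$^*$-algebra $\A$.
\begin{enumerate}
\item If $T(\A)\neq\emptyset$, then $a\in\cconv(\U(b))$ if and only if $\tau(f(a))\leq\tau(f(b))$ for all $\tau\in T(\A)$ and all convex $f:\bR^d\to\bR$.
\item If $T(\A)=\emptyset$, then $a\in\cconv(\U(b))$ if and only if $\spec(a)\subseteq\conv(\spec(b))$.
\end{enumerate}
\end{cor}

\begin{proof}
Since $\A$ has no non-trivial algebraic ideals, a trace is either bounded or infinite on all non-zero positive elements. For the latter trace, the inequalities say that $f(b)=0$ implies $f(a)=0$ for $f\in\C$. This is equivalent to $\spec(a)\subseteq\conv(\spec(b))$. It also follows from the inequalities for any one tracial state, as tracial states are faithful. Finally, for convex $f$ and large $t$, the function $(f+t)_+\in\C$ equals $f+t$ on both spectra.
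\end{proof}

\section{Approximations in Simple C$^*$-Algebras}

We write $\precsim$ and $\sim$ for Cuntz subequivalence and equivalence, $\Her(y)=\overline{y\A y}$, and $d_\tau(x)=\lim_n\tau(x^{1/n})$. Recall that if $x\precsim y$ and $\eta>0$, then $(x-\eta)_+=v^*v$ for some $v$ with $vv^*\in\Her(y)$.

A unital simple C$^*$-algebra has \emph{strict comparison (by traces)} if $x\precsim y$ whenever $x,y\in(\A\otimes\K)_+$ are non-zero and $d_\tau(x)<d_\tau(y)$ for all $\tau\in T(\A)$. Such an algebra is a matrix algebra, or is purely infinite (when $T(\A)=\emptyset$), or satisfies
\begin{itemize}
\item[(H)] $\A$ is unital, simple, and infinite dimensional, has strict comparison, and $T(\A)\neq\emptyset$.
\end{itemize}
Under (H), a non-zero positive element has trace bounded away from zero on $T(\A)$. Let $\Aff(T(\A))$ be the space of continuous affine real functions on $T(\A)$. We use the following known results.

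\begin{thm}\label{thm:known}
Suppose $\A$ satisfies \textup{(H)}.
\begin{enumerate}
\item \cite{Th26} For every strictly positive $w\in\Aff(T(\A))$ and $\delta>0$, there is $x\in(\A\otimes\K)_+$ with $|d_\tau(x)-w(\tau)|<\delta$ for all $\tau$.
\item \cite{Th26, Lin} $\A$ has stable rank one.
\item \cite[Proposition 2.4]{Ror} If $x\precsim y$ are positive elements of a hereditary subalgebra $\B$ and $\eta>0$, then $u(x-\eta)_+u^*\in\Her(y)$ for some unitary $u\in\B+\bC1$.
\item \cite{CE, RS} If $x,y\in\A$ are positive contractions with $(x-t-\epsilon)_+\precsim(y-t)_+$ and $(y-t-\epsilon)_+\precsim(x-t)_+$ for all $t\geq0$, then $\dist(x,\U(y))\leq8\epsilon$.
\end{enumerate}
\end{thm}

For (2), Thiel's preprint \cite{Th26} shows that $\A$ is pure, and Lin's theorem \cite{Lin} then applies. Parts (3) and (4) are consequences of stable rank one. If $\A$ is separable and already known to have stable rank one, as in \cite{NS}, then (1) follows from \cite{Th20} and \cite{Th26} is not needed.

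We begin with two facts from convexity. The first applies to $\Aff(T(\A))$, whose states are the evaluations, because $T(\A)$ is a Choquet simplex.

\begin{lem}\label{lem:select}
Let $E$ be an ordered real vector space with an order unit and the Riesz interpolation property, whose positive cone is determined by its states. Consider a finite system $\sum_qL_{pq}w_q\leq m_p$ with $L_{pq}\in\bR$ and $m_p\in E$. If, for each state $\omega$, the system with right-hand sides $\omega(m_p)$ has a real solution, then the system has a solution in $E$.
\end{lem}

\begin{proof}
We use Fourier--Motzkin elimination. With no unknowns, the claim is the assumption on states. Otherwise, rewrite the inequalities involving the last unknown as lower and upper bounds for it. Replace them by the inequalities saying that each lower bound is at most each upper bound. By induction, the new system has a solution in $E$. Interpolation supplies the last unknown; if all its bounds are on one side, use a multiple of the order unit.
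\end{proof}

The second is a form of the Shapley--Folkman lemma.

\begin{lem}\label{lem:round}
Let $y_0,\ldots,y_n\in\bR^d$ form a set of diameter $D$, and let $\lambda$ be a probability vector. There is a probability measure on $\{0,\ldots,n\}^N$, all of whose $N$ marginals are $\lambda$, such that every $z$ in its support satisfies
\[
\Big|\sum_{i=1}^Ny_{z_i}-N\sum_k\lambda_ky_k\Big|\leq\lceil d/2\rceil D.
\]
\end{lem}

\begin{proof}
Consider the polytope of non-negative vectors $\kappa$ with $\sum_k\kappa_k=N$ and $\sum_k\kappa_ky_k=N\sum_k\lambda_ky_k$. The point $N\lambda$ is a convex combination of its vertices, and a vertex $\kappa$ has at most $d+1$ non-zero entries. In turn, $\kappa$ is a convex combination of integer vectors $\kappa'$ with sum $N$, obtained by rounding each entry up or down.

The total increase from $\kappa$ to $\kappa'$ equals the total decrease, and one of the two involves at most $\lfloor(d+1)/2\rfloor=\lceil d/2\rceil$ entries. Hence $|\sum_k(\kappa'_k-\kappa_k)y_k|\leq\lceil d/2\rceil D$. Choose $\kappa'$ at random with the resulting weights, and list each index $k$ exactly $\kappa_k'$ times, in uniformly random order.
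\end{proof}

For the rest of this section, $\A$ satisfies (H).

\begin{lem}\label{lem:piece}
Let $c\in\A_+$ and $w\in\Aff(T(\A))$ satisfy $0<w(\tau)<d_\tau(c)$ for all $\tau$, and let $\delta>0$. There are positive contractions $e,e'\in\Her(c)$ with $ee'=e'$ and
\[
w(\tau)-\delta<\tau(e')\leq d_\tau(e)<w(\tau)\quad\text{for all }\tau.
\]
\end{lem}

\begin{proof}
By Theorem \ref{thm:known}(1) there is $x$ with $w(\tau)-\delta<d_\tau(x)<w(\tau)$, and then $x\precsim c$. Let $g_\eta$ be $0$ on $[0,\eta]$, be $1$ on $[2\eta,\infty)$, and be linear in between. The continuous functions $\tau\mapsto\tau(g_\eta(x))$ increase to $d_\tau(x)$ as $\eta\searrow0$. By compactness, $\tau(g_{4\eta}(x))>w(\tau)-\delta$ for some $\eta$ and all $\tau$. Write $(x-\eta)_+=v^*v$ with $y=vv^*\in\Her(c)$, and take $e=g_\eta(y)$ and $e'=g_{2\eta}(y)$.
\end{proof}

\begin{lem}\label{lem:graph}
Let $\Gamma$ be a finite graph, viewed as a compact space, with components $\Gamma_c$. Let $(p_c)$ be a partition of the unit into non-zero projections. Let $Z\subseteq\Gamma$ be finite, and let $W_z\in\Aff(T(\A))$, $z\in Z$, be strictly positive with $\sum_{z\in Z\cap\Gamma_c}W_z(\tau)=\tau(p_c)$. For each $\delta>0$ there is a unital $^*$-homomorphism $\pi:C(\Gamma)\to\A$ with $\pi(1_{\Gamma_c})=p_c$ such that the measures $\mu_\tau$ induced by $\tau\circ\pi$ satisfy
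\[
\Big|\mu_\tau(X)-\sum_{z\in Z\cap X}W_z(\tau)\Big|<\delta
\]
for all $\tau$ and all Borel sets $X$.
\end{lem}

\begin{proof}
Let $\delta'>0$ be less than $\delta/|Z|$ and than every $\min W_z$. Fix $c$, and choose a path $\sigma:[0,S]\to\Gamma_c$ such that $\sigma(0),\ldots,\sigma(S)$ enumerates $Z\cap\Gamma_c$. Put $V_s=\sum_{j\geq s}W_{\sigma(j)}$ and $e_0=e_0'=p_c$. For $s=1,\ldots,S$, Lemma \ref{lem:piece} gives $e_s,e_s'\in\Her(e'_{s-1})$ with $e_se_s'=e_s'$ and
\[
V_s(\tau)-\delta'<\tau(e_s')\leq d_\tau(e_s)<V_s(\tau).
\]
The lemma applies because $V_s(\tau)<V_{s-1}(\tau)-\delta'<\tau(e_{s-1}')$.

Let $H=e_1+\cdots+e_S\in p_c\A p_c$ and $e_{S+1}=0$. Since $e_se_{s+1}=e_{s+1}$, the spectral projection of $H$ at $s$ has trace at least $\tau(e_s')-d_\tau(e_{s+1})>W_{\sigma(s)}(\tau)-\delta'$. Define $\pi(f)=(f\circ\sigma)(H)$ on $C(\Gamma_c)$. Then $\mu_\tau(\{z\})>W_z(\tau)-\delta'$ for all $z\in Z$. Both measures have mass one, so the estimate follows.
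\end{proof}

An \emph{$\epsilon$-grid} for $b\in\A_\sa$ is a list $t_0<\cdots<t_n$ in $\spec(b)$, running from its minimum to its maximum, such that each interval $(t_{k-1},t_k)$ has length at most $\epsilon$ or misses $\spec(b)$. Such grids exist by compactness. Call $k$ \emph{short} if $t_k-t_{k-1}\leq\epsilon$, and \emph{long} otherwise.

Let $\alpha_k$ be $0$ on $(-\infty,t_{k-1}]$, be $1$ on $[t_k,\infty)$, and be linear in between. Put $\alpha_0=1$, $\alpha_{n+1}=0$, and $\psi_k=\alpha_k-\alpha_{k+1}$. The elements $\psi_k(b)$ are positive and non-zero, $\sum_k\psi_k(b)=1$, and $\sum_kt_k\psi_k(b)=b$. If $k$ is long, $\alpha_k(b)$ is a projection. Finally, let $\chi_k(x)=\min\{(x-k+1)_+,1\}$.

\begin{lem}\label{lem:interleave}
Let $0\leq b\leq1$ have an $\epsilon$-grid as above. Let $0\leq G\leq n$ in $\A$, and let $\mu_\tau$ be the spectral measure of $G$ under $\tau$. Suppose each $k\in\{1,\ldots,n\}$ satisfies one of the following:
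\begin{enumerate}
\item[(i)] $\mu_\tau((k-\frac12,n])<\tau(\alpha_k(b))<\mu_\tau([k-\frac12,n])$ for all $\tau\in T(\A)$;
\item[(ii)] $k$ is long and $\chi_k(G)=\alpha_k(b)$.
\end{enumerate}
Then there is a unitary $u\in\A$ such that, in $\A^{**}$,
\[
t_{\lfloor G\rfloor}-17\epsilon\leq u^*bu\leq t_{\lceil G\rceil}+17\epsilon.
\]
\end{lem}

\begin{proof}
We first choose positive contractions $P_k\in\A$ with
\begin{equation}\label{eq:P}
1_{[k,n]}(G)\leq P_k\leq1_{(k-1,n]}(G),
\end{equation}
such that $P_k$ is a projection equivalent to $\alpha_k(b)$ when $k$ is long. If $k$ is short or (ii) holds, take $P_k=\chi_k(G)$.

Otherwise, let $x=(G-k+\frac12)_+$ and $y=(G-k+\frac34)_+$. By (i) and strict comparison, $\alpha_k(b)$ is equivalent to a projection $p\in\Her(y)$, and $x\precsim p$. Theorem \ref{thm:known}(3) gives a unitary $v\in\Her(y)+\bC1$ with $v(x-\frac14)_+v^*\in p\A p$. Then $P_k=v^*pv$ satisfies \eqref{eq:P}.

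Put $b'=t_0+\sum_k(t_k-t_{k-1})P_k$. By \eqref{eq:P}, we have $t_{\lfloor G\rfloor}\leq b'\leq t_{\lceil G\rceil}$ and $P_kP_{k+1}=P_{k+1}$. The latter gives $\alpha_k(b')=P_k$. For short $k$, condition (i) yields
\[
d_\tau(\alpha_{k+1}(b))\leq\tau(\alpha_k(b))<d_\tau(\alpha_k(b'))\quad\text{and}\quad d_\tau(\alpha_{k+1}(b'))<\tau(\alpha_k(b)).
\]
Thus $\alpha_{k+1}(b)\precsim\alpha_k(b')$ and $\alpha_{k+1}(b')\precsim\alpha_k(b)$.

We claim that $(b'-t-2\epsilon)_+\precsim(b-t)_+$ for all $t$. This is clear unless $t\in[t_{k-1},t_k)$ for some $k$. If $k$ is long, then $(b'-t)_+\sim P_k\sim\alpha_k(b)\sim(b-t)_+$. Let $k$ be short, so that $t+\epsilon\geq t_k$ and $\alpha_{k+1}(b)\precsim(b-t)_+$. If $k=n$, the left side of the claim vanishes. If $k+1$ is long, the left side is $\precsim\alpha_{k+1}(b')\sim\alpha_{k+1}(b)$. If $k+1$ is short, it is $\precsim\alpha_{k+2}(b')\precsim\alpha_{k+1}(b)$.

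The same argument applies with $b$ and $b'$ exchanged. So $\dist(b',\U(b))\leq16\epsilon$ by Theorem \ref{thm:known}(4).
\end{proof}

\section{The Optimal Bound for the Number of Unitary Conjugates}

\begin{thm}\label{thm:sharp}
Let $\A$ be a unital simple C$^*$-algebra with strict comparison. For all $a,b\in\A_\sa$ and $N\in\bN$,
\[
\dist(a,\Av_N(b))\leq\dist(a,\conv(\U(b)))+\frac{\diam(b)}N.
\]
\end{thm}

The following example shows that the constant is optimal, even if unequal weights are allowed.

\begin{exam}\label{ex:sharp}
Suppose $\A$ has an irreducible representation of dimension at least $L\geq2$. By Glimm's lemma there is a non-zero $^*$-homomorphism $\sigma:C_0((0,1])\otimes\M_L\to\A$. Choose $f\geq0$, vanishing near $0$, such that the elements $b_j=\sigma(f\otimes e_{jj})$ have norm one. They are orthogonal and unitarily equivalent. Thus $b=b_1$ has $\diam(b)=1$, and $a=\frac1L\sum_jb_j\in\conv(\U(b))$ has norm $\frac1L$.

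A convex combination of $N$ conjugates of $b$ has norm at least its largest weight. It is therefore at distance at least $\frac1N-\frac1L$ from $a$. In an infinite dimensional simple algebra, $L$ can be arbitrarily large.
\end{exam}

We treat matrices first, using iterated rounding in the manner of Beck and Fiala \cite{BF}.

\begin{lem}\label{lem:matrix}
For commuting $d$-tuples $a,b$ in $\M_n$,
\[
\dist(a,\Av_N(b))\leq\dist(a,\conv(\U(b)))+\frac{d\cdot\diam(b)}N.
\]
\end{lem}

\begin{proof}
We may assume $a$ and $b$ are diagonal, with $b$ having entries $y_k\in\bR^d$. Compression to the diagonal is contractive. It sends an element of $\conv(\U(b))$ to $(\sum_kS_{ik}y_k)_i$ for some doubly stochastic $S$. A non-negative integer matrix $X$ with all row and column sums $N$ is a sum of $N$ permutation matrices. So it suffices to find such an $X$ with
\[
\Big|\sum_k(X_{ik}-NS_{ik})y_k\Big|\leq d\cdot\diam(b)\quad\text{for all }i.
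\]

Start from $X=NS$. Call an entry \emph{live} if it is not an integer, and call a row \emph{heavy} if it has at least $2(d+1)$ live entries. Suppose there are $F>0$ live entries. Consider perturbations of them that preserve all row and column sums, and preserve $\sum_kX_{ik}y_k$ for each heavy row $i$.

A row or column with a live entry has at least two. Hence the columns impose at most $F/2$ equations, and so do the rows. These equations are dependent, as the row sums and the column sums have the same total. So there is a non-zero perturbation. Follow it until a live entry first becomes an integer, and repeat.

The sum $\sum_kX_{ik}y_k$ can change only once row $i$ has at most $2d+1$ live entries. These are eventually rounded up or down with their sum preserved. The total increase equals the total decrease, and one of the two involves at most $d$ entries. This gives the estimate.
\end{proof}

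\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Matrix algebras are covered by Lemma \ref{lem:matrix}. In general, we may assume that $b$ is not a scalar, that $\{0,1\}\subseteq\spec(b)\subseteq[0,1]$, and that $a=\Phi(b)$ for a convex combination $\Phi$ of inner automorphisms. We must show that $\dist(a,\Av_N(b))\leq\frac1N$.

For $s\in[0,1]$, choose $q\in\{0,\ldots,N-1\}$ with $q\leq Ns\leq q+1$. The following observation will be used in both remaining cases.
\begin{itemize}
\item[($\dagger$)] If $q$ of $N$ numbers equal $1$ and $N-1-q$ others equal $0$, then their sum is within $1$ of $Ns$, whatever value in $[0,1]$ the last number takes.
\end{itemize}

\emph{Case 1: $\A$ is purely infinite.} Then $\A$ has real rank zero \cite{Zh}. By approximation, it suffices to treat any $a=\sum_js_jp_j$ with finite spectrum in $[0,1]$ and any $b$ with finite spectrum $0=t_0<\cdots<t_n=1$. Split each $p_j$ into non-zero projections $p_{j1},\ldots,p_{jN}$.

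Define $b_1,\ldots,b_N$, commuting with all $p_{ji}$, as follows. Under $p_{ji}$, the $b_l$ with $l\neq i$ equal $0$ or $1$ as in ($\dagger$) for $s=s_j$. Let $b_i$ be $0$ under $p_{ji}$ for $j\neq1$. Under $p_{1i}$, let $b_i=\sum_kt_kr_{ik}$, where the $r_{ik}$ are non-zero projections with sum $p_{1i}$.

By \cite{Cu}, the $K_0$-classes of the $r_{ik}$ can be prescribed arbitrarily, subject to having sum $[p_{1i}]$, and non-zero projections with the same class are equivalent. We can therefore arrange that $b_i\in\U(b)$ for every $i$. By ($\dagger$), $\|\sum_ib_i-Na\|\leq1$.

\emph{Case 2: $\A$ satisfies \textup{(H)}.} Fix $\epsilon\in(0,1)$ and an $\epsilon$-grid $0=t_0<\cdots<t_n=1$ for $b$. The closed left ideal generated by the unitary conjugates of $\psi_k(b)$ is two-sided, so some finite sum of these conjugates is invertible. Mixing the corresponding automorphisms into $\Phi$ with total weight $\epsilon$ moves $a$ by at most $\epsilon$. So we may assume every $\Phi(\psi_k(b))$ is invertible.

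Choose an $\epsilon$-grid $s_0<\cdots<s_m$ for $a$, with associated functions $\alpha_j'$ and $\psi_j'$, and put
\[
m_{jk}(\tau)=\tau\big(\psi_j'(a)\Phi(\psi_k(b))\big).
\]
These functions are continuous, affine, and strictly positive. Their row sums are $\tau(\psi'_j(a))$, their column sums are $\tau(\psi_k(b))$, and
\begin{equation}\label{eq:bary}
\Big|\sum_k(t_k-s_j)m_{jk}(\tau)\Big|=|\tau(\psi_j'(a)(a-s_j))|\leq\epsilon\sum_km_{jk}(\tau).
\end{equation}

\emph{Step 1: a graph.} Define $\Gamma\subseteq[0,m]\times[0,n]^N$ as follows. Its vertices are the integer points $z=(z_0,z_1,\ldots,z_N)$ for which
\[
\theta(z)=\sum_{i=1}^Nt_{z_i}-Ns_{z_0}\quad\text{satisfies}\quad|\theta(z)|\leq1+2N\epsilon.
\]
Its edges are the unit segments between vertices, except those on which $z_0$ runs over $[j-1,j]$ with $j$ long for the grid of $a$. Let $Z$ consist of the vertices and the midpoints of the edges.

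Each slice $\{z_0=j\}$ is connected. Indeed, let $z\neq z'$ be vertices in it. If they are comparable coordinatewise, any unit step from $z$ towards $z'$ lands on a vertex. Otherwise both an upward and a downward step towards $z'$ are available. Take the downward one if $\theta(z)\geq0$ and the upward one if not. A step changes $\theta$ by at most $1$, so we again land on a vertex.

By ($\dagger$), every slice is non-empty, and $Z$ has a point with $z_i=k-\frac12$ for all $i,k\geq1$. Also, if $j$ is short, then the slices $j-1$ and $j$ are joined by an edge. So the components $\Gamma_c$ correspond to the blocks into which the long indices cut $\{0,\ldots,m\}$. Let $p_c$ be the sum of the $\psi_j'(a)$ over the block $c$. It is a spectral projection of $a$.

\emph{Step 2: weights.} Let $\Lambda(x)=(1-|x|)_+$ and
\[
\kappa_{jk}=\sum_{z\in Z}\Lambda(z_0-j)\Lambda(z_i-k).
\]
By symmetry, this does not depend on $i\geq1$. For small $\eta>0$, the functions $m_{jk}-\eta\kappa_{jk}$ are strictly positive and satisfy the estimate \eqref{eq:bary} with $2\epsilon$ in place of $\epsilon$. Consider the following system, with unknowns indexed by the vertices:
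\[
w_z\geq0,\qquad\sum_{z_0=j,\ z_i=k}w_z=m_{jk}-\eta\kappa_{jk}\quad\text{for all }j,k\text{ and }i\geq1.
\]
Lemma \ref{lem:round}, applied to each normalized row, solves it at each $\tau$. By Lemma \ref{lem:select}, it has a solution in $\Aff(T(\A))$.

Put $W_z=w_z+\eta$ at vertices and $W_z=\eta$ at midpoints. Then
\[
\sum_{z\in Z}W_z\Lambda(z_0-j)\Lambda(z_i-k)=m_{jk}.
\]
Summing these identities shows that $\Gamma_c$ has total weight $\tau(p_c)$, and that
\begin{equation}\label{eq:marg}
\sum_zW_z(\tau)\chi_k(z_i)=\tau(\alpha_k(b))\quad(i\geq1),\qquad\sum_zW_z(\tau)\chi_j(z_0)=\tau(\alpha_j'(a)).
\end{equation}

\emph{Step 3: the unitaries.} Take $\pi$ from Lemma \ref{lem:graph} with $\delta=\eta/2$, and let $G_i$ be the image of the coordinate function $z_i$. In the first sum of \eqref{eq:marg}, the points with $z_i=k-\frac12$ have total weight at least $\eta$ and are counted with the factor $\frac12$. Hence $(b,G_i)$ satisfies condition (i) of Lemma \ref{lem:interleave} for all $i,k\geq1$. Likewise, $(a,G_0)$ satisfies (i) for short $j$. It satisfies (ii) for long $j$, since $\pi(1_{\Gamma_c})=p_c$.

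We obtain unitaries $u_0,\ldots,u_N$ with
\[
\sum_{i=1}^Nt_{\lfloor G_i\rfloor}-Ns_{\lceil G_0\rceil}-34N\epsilon\leq\sum_{i=1}^Nu_i^*bu_i-Nu_0^*au_0\leq\sum_{i=1}^Nt_{\lceil G_i\rceil}-Ns_{\lfloor G_0\rfloor}+34N\epsilon.
\]
A point of $\Gamma$ has at most one non-integer coordinate, so any rounding of its coordinates is a vertex. The middle expression therefore has norm at most $1+36N\epsilon$. Conjugate by $u_0^*$, divide by $N$, and let $\epsilon\to0$.
\end{proof}

\section{A Bound for Commuting Tuples}

Lemma \ref{lem:interleave} relies on the classification of self-adjoint operators, and its analogue for tuples would meet K-theoretic obstructions. We avoid them at the cost of a constant factor.

\begin{thm}\label{thm:tuples}
Let $\A$ be a unital simple C$^*$-algebra with strict comparison. For all commuting tuples $a,b\in\A_\sa^d$ and $N\in\bN$,
\[
\dist(a,\Av_N(b))\leq\dist(a,\conv(\U(b)))+\frac{(d+4)\diam(b)}N.
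\]
\end{thm}

By Example \ref{ex:sharp}, the order $1/N$ is optimal. Throughout this section, fix $M\in\bN$ and $r>\dist(a,\conv(\U(b)))$, and let $D=\diam(b)$. Every point of $\spec(a)$ is at distance less than $r$ from $\conv(\spec(b))$. So there are distinct points $y_k\in\spec(b)$ and a finite partition of unity $(f_k)$ in $C^*(1,a)$ such that
\[
\tilde a=\sum_ky_kf_k\quad\text{satisfies}\quad\|a-\tilde a\|\leq r.
\]

In the next four lemmas, $\A$ satisfies (H). We first solve the problem modulo elements of small trace, and then remove the error. Let $\|x\|_2=\max_{\tau\in T(\A)}\tau(x^*x)^{1/2}$, let $J\subseteq\ell^\infty(\A)$ be the ideal of sequences with $\|x_n\|_2\to0$, and put
\[
\B=\ell^\infty(\A)/c_0(\A),\qquad\Q=\ell^\infty(\A)/J.
\]
Let $E$ be the space of bounded sequences in $\Aff(T(\A))$ modulo null sequences, with the quotient order. It satisfies the hypotheses of Lemma \ref{lem:select}: interpolation is done termwise, and positivity is detected by ultralimits of evaluations. For $x=(x_n)\in\Q_\sa$, let $\hat x\in E$ be the class of the functions $\tau\mapsto\tau(x_n)$. The map $x\mapsto\hat x$ is linear, positive, tracial, and faithful.

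We use the usual diagonal argument (see \cite{KR}). If countably many conditions on finitely many contractions can be met, finitely many at a time, up to arbitrarily small errors, then they can be met exactly. Errors are measured by $\limsup\|\cdot\|$ in $\B$ and $E$, and by $\limsup\|\cdot\|_2$ in $\Q$.

The first lemma is a form of the classification of projections in tracial ultrapowers; compare \cite{EHSSTW}.

\begin{lem}\label{lem:Q}
Let $c,c'\in\Q$ be positive contractions, let $xc=x'c'=0$, and let $w\in E$ satisfy $0\leq w\leq\hat c$ and $w\leq\hat c'$. There is a partial isometry $v\in\Q$ with $\widehat{v^*v}=w$ and $xv^*v=x'vv^*=0$. In particular, projections $p,q\in\Q$ with $\hat p=\hat q$ are Murray--von Neumann equivalent.
\end{lem}

\begin{proof}
Lift $c,c'$ to positive contractions $c_n,c_n'$, and lift $w$ to functions $w_n\geq0$. Fix $\delta\in(0,1)$, and let $\gamma_n(\tau)=\tau((c_n-\delta)_+)$ and $\gamma_n'(\tau)=\tau((c'_n-\delta)_+)$. For large $n$, interpolation gives $w_n'\in\Aff(T(\A))$ that lies above $0$ and $w_n-2\delta$, and below $w_n$, $\gamma_n$, and $\gamma_n'$.

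If $\gamma_n=0$ or $\gamma_n'=0$, put $v_n=0$. Otherwise, apply Lemma \ref{lem:piece} to $(1-\delta)w_n'$ plus a sufficiently small positive constant. This gives a positive contraction $e_n\in\Her((c_n-\delta)_+)$ with
\[
|\tau(e_n)-w_n(\tau)|\leq4\delta,\qquad\tau(e_n-e_n^2)<\delta,\qquad d_\tau(e_n)<\gamma_n'(\tau).
\]
Strict comparison gives $v_n$ with $v_n^*v_n=(e_n-\delta)_+$ and $v_nv_n^*\in\Her((c_n'-\delta)_+)$.

For $v=(v_n)$ we have $xv^*v=x'vv^*=0$, and the other conditions hold up to errors that tend to zero with $\delta$. Now diagonalize. For the last claim, take $c=p$, $c'=q$, $x=1-p$, $x'=1-q$, and use faithfulness.
\end{proof}

The next proof captures a fixed fraction of the trace and iterates, a strategy familiar from Winter's work \cite{Win}.

\begin{lem}\label{lem:diag}
For each commuting tuple $b\in\A_\sa^d$ and $\epsilon>0$, there is a finite partition of the unit into projections $q_k\in\Q$, and there are points $t_k\in\spec(b)$, with $\|b-\sum_kt_kq_k\|\leq2\epsilon$.
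\end{lem}

\begin{proof}
For closed $F\subseteq\bR^d$ let $\rho_F=\dist(\cdot,F)$, and say that $x\in\Q_+$ \emph{lives on} $F$ if $\rho_F(b)x=0$. Elements living on disjoint sets are orthogonal. We claim there is $\beta<1$, depending only on $d$, with the following property. For all $j\geq0$ and $\epsilon>0$, there is a finite orthogonal family of projections, each living on a set of diameter at most $\epsilon$, whose sum $R$ satisfies $\widehat{1-R}\leq\beta^j$.

The case $j=0$ is trivial. For the inductive step, use a fine cubical lattice to choose a finite partition of unity $(g_k)$ on $\spec(b)$ and closed cubes $F_k$ of diameter at most $\epsilon$. We require that $F_k$ contain the closed $\epsilon'$-neighbourhood of the support of $g_k$, for some $\epsilon'\in(0,\epsilon)$, and that each $F_k$ meet at most $L$ of the cubes, where $L$ depends only on $d$.

Take a family for $j$ and $\epsilon'$, with sum $R$, and put $c_k=(1-R)g_k(b)(1-R)$. Each member of the family either annihilates $g_k(b)$ or lives on $F_k$. Hence $c_k$ lives on $F_k$. Also $\sum_kc_k=1-R$.

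We choose orthogonal projections $R_k\leq1-R$, living on $F_k$, one at a time. Let $S_k$ be the sum of the earlier $R_l$ with $F_l\cap F_k\neq\emptyset$. For $g(t)=\min\{t/\delta,1\}$, the element
\[
e=c_k^{1/2}\big(1-g(c_k^{1/2}S_kc_k^{1/2})\big)c_k^{1/2}
\]
satisfies $0\leq e\leq c_k$ and $\|S_keS_k\|\leq\delta$. Since $g(S_kc_kS_k)\leq S_k$, it also satisfies $\hat e\geq\hat c_k-\hat S_k$. By diagonalizing, we may arrange that $S_ke=0$. Lemma \ref{lem:Q} now gives a projection $R_k$ with $\hat R_k=\hat e$ that is annihilated by $R+S_k+\rho_{F_k}(b)$. It is orthogonal to all the earlier $R_l$. Summing over $k$,
\[
\sum_k\hat R_k\geq\widehat{1-R}-L\sum_k\hat R_k.
\]
Adding the $R_k$ to the family proves the claim with $\beta=L/(L+1)$.

Let $(t_k)$ be a finite $\epsilon$-net in $\spec(b)$. Grouping the projections of the claim and diagonalizing as $j\to\infty$, we obtain projections $q_k$ with sum $1$ such that $q_k$ lives on the closed $2\epsilon$-ball about $t_k$. Put $b'=\sum_kt_kq_k$. For $\xi\in\Xi$ and $t\in\bR$, we have in $\Q^{**}$
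\[
1_{(t,\infty)}(\xi\cdot b')\leq1_{(t-2\epsilon,\infty)}(\xi\cdot b).
\]
Integrating in $t$ gives $\xi\cdot b'\leq\xi\cdot b+2\epsilon$. As $\Xi=-\Xi$, the lemma follows.
\end{proof}

\begin{lem}\label{lem:tracial}
There are unitaries $u_1,\ldots,u_M\in\B$ such that the image of $a-\frac1M\sum_iu_i^*bu_i$ in $\Q^d$ has norm at most $r+\lceil d/2\rceil D/M$.
\end{lem}

\begin{proof}
Choose $\epsilon>0$ and a convex combination $\Phi$ of inner automorphisms with $\|a-\Phi(b)\|\leq r-4\epsilon$. By Lemma \ref{lem:diag}, approximate $a$ and $b$ within $\epsilon$ in $\Q$ by $a'=\sum_js_jp_j$ and $b'=\sum_kt_kq_k$, with $t_k\in\spec(b)$. Let $m_{jk}\in E$ be the image of $p_j\Phi(q_k)p_j$. The row sums are $\hat p_j$ and the column sums are $\hat q_k$. Compressing $\Phi(b')-a'$ by $p_j$ shows that every state $\omega$ of $E$ satisfies
\[
\Big|\sum_k\omega(m_{jk})(t_k-s_j)\Big|\leq(r-2\epsilon)\sum_k\omega(m_{jk}).
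\]

Let $Z_j$ be the set of $M$-tuples $z$ of indices with
\[
\Big|\frac1M\sum_it_{z_i}-s_j\Big|\leq r-2\epsilon+\frac{\lceil d/2\rceil D}M.
\]
By Lemmas \ref{lem:round} and \ref{lem:select}, there are $w_{jz}\in E_+$, for $z\in Z_j$, with $\sum_{z_i=k}w_{jz}=m_{jk}$ for all $i,j,k$. Using Lemma \ref{lem:Q} repeatedly, split $p_j=\sum_zp_{jz}$ with $\hat p_{jz}=w_{jz}$.

For each $i$, the projection $\sum_j\sum_{z_i=k}p_{jz}$ has the same image in $E$ as $q_k$. So there is a unitary $u_i\in\Q$ with $u_i^*b'u_i=\sum_{j,z}t_{z_i}p_{jz}$, and the estimate follows. By stable rank one, $u_i$ lifts to a bounded sequence of invertibles. Their polar parts form a unitary lift.
\end{proof}

The last lemma moves the remaining error into $M$ orthogonal positions. Its first step is modelled on property (SI) of Matui and Sato \cite{MSa}.

\begin{lem}\label{lem:absorb}
Let $b_i=u_i^*bu_i$ for unitaries $u_1,\ldots,u_M\in\B$, and let $S=\frac1M\sum_ib_i$. If $\rho\geq r$ and the image of $a-S$ in $\Q^d$ has norm at most $\rho$, then $\dist(a,\Av_{2M}(b))\leq\rho+D/M$.
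\end{lem}

\begin{proof}
Let $I=J/c_0(\A)\subseteq\B$, and let $\B_0$ be the unital C$^*$-algebra generated by the entries of $a$ and the $b_i$. A quasicentral approximate unit and the diagonal argument give a positive contraction $e\in I$ that commutes with $\B_0$ and is a unit for $\B_0\cap I$; see \cite{KR}. For $\xi\in\Xi$ we have $(\xi\cdot(S-a)-\rho)_+\in\B_0\cap I$. Hence
\begin{equation}\label{eq:off}
(1-e)\,\xi\cdot(S-a)\leq\rho(1-e).
\end{equation}

We claim that for all $i$ and $k$, and each positive contraction $h\in I$, there is $x\in I$ with
\[
x^*x=ef_k,\qquad b_ix=y_kx,\qquad hx=0.
\]
It suffices to achieve this approximately. Let $\delta\in(0,1)$, and let $g:\bR^d\to[0,1]$ be continuous, supported in the $\delta$-ball about $y_k$, with $g(y_k)=1$. Put $h'=\min\{h/\delta,1\}\in I$ and $c=g(b_i)(1-h')g(b_i)$. Lift $c$ and $ef_k$ to positive contractions $c_n$ and $e_n$.

In $\Q$, the element $c$ is unitarily equivalent to $g(b)^2$. So $\tau((c_n-1+\delta)_+)$ is eventually bounded away from zero, uniformly in $\tau$. On the other hand, $d_\tau((e_n-\delta)_+)\to0$ uniformly. For large $n$, strict comparison gives $x_n$ with $x_n^*x_n=(e_n-2\delta)_+$ and $x_nx_n^*\in\Her((c_n-1+\delta)_+)$. Then $x=(x_n)$ satisfies $x^*(1-c)x\leq\delta$. Since
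\[
1-c=(1-g(b_i)^2)+g(b_i)h'g(b_i),
\]
both $(1-g(b_i))x$ and $(h')^{1/2}g(b_i)x$ have norm at most $\sqrt\delta$. Hence $hx$ and $(b_i-y_k)x$ are $O(\sqrt\delta)$, and the claim follows.

Apply the claim to each pair $(i,k)$ in turn, with $h$ a multiple of $e$ plus the sum of the earlier elements $xx^*$. We obtain $x_{ik}$ whose range projections in $\B^{**}$ are mutually orthogonal and annihilated by $e$. Since $x_{ik}^*x_{ik}\leq e$, any product of two of the $x_{ik}$ vanishes. Put $x_i=\sum_kx_{ik}$ and $g_i=x_ix_i^*$. Then
\[
x_i^*x_i=e,\qquad x_i^2=0,\qquad x_ib_ix_i=0,\qquad x_i^*b_ix_i=e\tilde a.
\]
The elements $(1-e-g_i)^{1/2}\pm(x_i-x_i^*)$ are unitaries. The average of the two resulting conjugates of $b_i$ is
\[
b_i'=(1-e-g_i)^{1/2}b_i(1-e-g_i)^{1/2}+e\tilde a+x_ib_ix_i^*.
\]

Let $p_i$ be the sum over $k$ of the range projections of the $x_{ik}$. It commutes with $b_i$, is annihilated by $e$, and satisfies $p_ix_i=x_i$. Therefore $b_i'=(1-e)b_i+e\tilde a+\Delta_i$, where
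\[
\Delta_i=p_i\big((1-g_i)^{1/2}b_i(1-g_i)^{1/2}+x_ib_ix_i^*-b_i\big)p_i.
\]
The first two terms in the bracket form the image of $b_i$ under a unital positive map, so $\|\Delta_i\|\leq D$. The $p_i$ are orthogonal, so $\|\sum_i\Delta_i\|\leq D$. Finally,
\[
\frac1M\sum_ib_i'-a=(1-e)(S-a)+e(\tilde a-a)+\frac1M\sum_i\Delta_i.
\]
By \eqref{eq:off} and $\|\tilde a-a\|\leq\rho$, this has norm at most $\rho+D/M$. Unitaries of $\B$ lift to sequences of unitaries of $\A$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tuples}]
Matrix algebras are covered by Lemma \ref{lem:matrix}. In the other cases we show that
\begin{equation}\label{eq:even}
\dist(a,\Av_{2M}(b))\leq r+\frac{(\lceil d/2\rceil+1)D}M\leq r+\frac{(d+3)D}{2M}.
\end{equation}
This proves the theorem for even $N$. For odd $N$, use $b$ itself as the last term and note that $\|a-b\|\leq r+D$. Under (H), \eqref{eq:even} follows from Lemmas \ref{lem:tracial} and \ref{lem:absorb}.

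Suppose $\A$ is purely infinite, and let $\epsilon>0$. Choose isometries $v_k$ with $v_kv_k^*\in\Her(g_k(b))$, where the $g_k$ are bump functions on disjoint balls of radius at most $\epsilon$ about the $y_k$. Then $v=\sum_kv_kf_k^{1/2}$ is an isometry with $\|v^*bv-\tilde a\|\leq\epsilon$. Using a bump function of $a$ with small support, choose orthogonal non-zero projections $P_1,\ldots,P_M$ that commute with $\tilde a$ up to $\epsilon$.

The projections $P_i$ and $1-v(1-P_i)v^*$ are non-zero and have the same $K_0$-class. By \cite{Cu}, $v(1-P_i)$ extends to a unitary $u_i$. The average of $u_i^*bu_i$ and its conjugate by $1-2P_i$ is
\[
(1-P_i)v^*bv(1-P_i)+P_iu_i^*bu_iP_i=\tilde a+P_i(u_i^*bu_i-\tilde a)P_i+O(\epsilon).
\]
The terms $P_i(u_i^*bu_i-\tilde a)P_i$ lie in orthogonal corners and have norm at most $D$. Averaging over $i$ and letting $\epsilon\to0$ gives $\dist(a,\Av_{2M}(b))\leq r+D/M$.
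\end{proof}

\end{document}
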